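\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spos}{\hat\sigma^2_{\mathrm{pos}}}
\newcommand{\smon}{\hat\sigma^2_{\mathrm{mon}}}
\newcommand{\scon}{\hat\sigma^2_{\mathrm{con}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}
\allowdisplaybreaks

\title{Lag-Uniform Inference for Reversible Markov Chains:\\ Strong Consistency of Geyer's Initial Sequence Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The initial sequence estimators of Geyer (1992) are a standard way to attach a standard error to the output of a reversible Markov chain Monte Carlo sampler. They add up sample autocovariances until a lag chosen by the data, and need no tuning. However, their known guarantee is one-sided: in the limit they do not underestimate the asymptotic variance. We prove that all three estimators are strongly consistent. For the monotone and convex estimators, our condition exceeds finiteness of the asymptotic variance only by an iterated logarithm. For the positive estimator it does so by a power of the logarithm. Under finite variance alone, we show that the lower limit of the first two estimators equals the true variance. The proof treats the truncation lag as anytime-valid inference treats a stopping time: we derive an almost sure expansion that holds at all lags together, with the solution of the Poisson equation as a nuisance function. A separate argument, which needs no mixing rate, shows that the truncation always comes early. As a consequence we obtain confidence sequences without a bandwidth. We verify our conditions in two settings: a) geometrically ergodic samplers, and b) samplers with no spectral gap.
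\end{abstract}

\section{Introduction}\label{intro}

Markov chain Monte Carlo (MCMC) estimates an integral $\pi f$ by the average $\bar Y_n$ of $Y_i=f(X_i)$ along a Markov chain. Many samplers, including the Metropolis--Hastings algorithms, are reversible. For these, $\sqrt n(\bar Y_n-\pi f)$ is asymptotically normal as soon as its variance has a finite limit $\sigma^2$ (Kipnis and Varadhan, 1986). Using this theorem requires an estimate of $\sigma^2$, which is a sum of infinitely many autocovariances.

Most estimators cut the sum at a bandwidth supplied by the user. Geyer (1992) observed that reversibility offers a way around this choice. Sums of adjacent autocovariances are nonnegative, so one can stop when their sample versions first fail to be positive. The accuracy of the result matters in situations such as the following.

\begin{example}\label{ess}
An analyst ranks two samplers by effective sample size, which is inversely proportional to the estimate of $\sigma^2$. The values reported by Stan are built on Geyer's monotone estimator (Vehtari et al., 2021). A bias that persists in the limit could reverse the ranking.
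\end{example}

\begin{example}\label{stop}
An expensive simulation runs until its error bar is short enough. The standard validity theorem for such a rule asks for a variance estimate that converges almost surely (Glynn and Whitt, 1992).
\end{example}

\begin{example}\label{slow}
A sampler for a heavy-tailed target mixes at an unknown polynomial rate. The user has little basis for choosing a bandwidth, and results that assume geometric ergodicity do not apply.
\end{example}

For each of his three estimators $\hat\sigma_n^2$, Geyer proved
\begin{equation}\label{onesided}
\liminf_{n\to\infty}\hat\sigma_n^2\ge\sigma^2\quad\text{almost surely}.
\end{equation}
Examples~\ref{ess}--\ref{slow} call for the stronger statement
\begin{equation}\label{twosided}
\lim_{n\to\infty}\hat\sigma_n^2=\sigma^2\quad\text{almost surely}.
\end{equation}
The obstacle is one of optional stopping. The rule keeps adding terms exactly as long as they are positive, so it selects upward errors. Moreover, nothing in its definition prevents it from running to lags of order $n$, where truncated sums are inconsistent.

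\subsection{Related Literature}

Kosorok (2000) and Dai and Jones (2017) extended the initial sequence method to vector-valued $f$, with guarantees of the one-sided kind \eqref{onesided}. The closest two-sided result is that of Berg and Song (2023). They introduced a different shape-constrained estimator and proved it strongly consistent for geometrically ergodic chains, with a tuning parameter that reflects the spectral gap. To our knowledge, \eqref{twosided} has remained open for Geyer's estimators, even under geometric ergodicity.

For batch means and spectral estimators with a deterministic bandwidth, strong consistency is known under strong approximation or drift conditions, together with more than two moments (Damerdji, 1991; Jones et al., 2006; Flegal and Jones, 2010; Atchad\'e, 2011). The natural benchmark for any such condition is $\sigma^2<\infty$. For square-integrable functions of a reversible ergodic chain, this is necessary as well as sufficient for a $\sqrt n$ central limit theorem (Brown, Rosenthal and Zhou, 2026). Iterated-logarithm strengthenings of it were used for another purpose by Cuny and Peligrad (2012).

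Our strategy has a parallel in anytime-valid inference. Waudby-Smith et al.\ (2024) built asymptotic confidence sequences from almost sure linear expansions. Dalal, Bl\"obaum, Kasiviswanathan and Ramdas (2024) showed how to obtain such expansions in the presence of a nuisance function, under conditions only slightly stronger than those for a fixed sample size. Our bounds over lags resemble theirs over sample sizes and borrow their use of a Gaussian mixture, although none of their theorems applies here. Confidence sequences for dependent data are also studied by Ge and Liu (2026) and Kutta and Shao (2026).

Several of our tools are classical: the martingale approximation of Kipnis and Varadhan (1986), the forward--backward decomposition (Lyons and Zheng, 1988; Wu, 1999), the Gaussian mixture method (Robbins and Siegmund, 1970; de la Pe\~na, Klass and Lai, 2004), and an exponential supermartingale of Bercu and Touati (2008).

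\subsection{Our Contributions}

\begin{itemize}
\item[\textbf{(i)}] \textit{Statistical}: We prove \eqref{twosided} for all three estimators (Theorem~\ref{main}). For instance, if $f$ has a moment of order above two, the monotone and convex estimators only need the series for $\sigma^2$ to remain summable after its $m$th term is multiplied by $\log\log m$. Under $\sigma^2<\infty$ alone, \eqref{onesided} is an equality for these two estimators. We do not prove their full convergence in that endpoint case.
\item[\textbf{(ii)}] \textit{Technical}: We give an almost sure expansion of truncated autocovariance sums that is uniform in the lag (Theorems~\ref{expansion} and~\ref{uniform}). We also show that Geyer's rule eventually stops before lag $2n^{0.91}$ (Theorem~\ref{early}). The reason is that otherwise the first observations of the run could be predicted from the later ones.
\item[\textbf{(iii)}] \textit{Practical}: The estimators can be used without modification in a confidence sequence whose asymptotic coverage is exact (Theorem~\ref{cs}).
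\end{itemize}

Section~\ref{review} recalls the estimators and the role of the nuisance function. Section~\ref{results} contains the assumptions and the general results. Sections~\ref{geo} and~\ref{poly} verify the assumptions for fast and slow samplers, and Section~\ref{discuss} lists what remains open. Proofs are in the appendices. Limits and the symbols $O(\cdot)$ and $o(\cdot)$ are meant almost surely, unless we say otherwise.

\section{Review of Relevant Concepts}\label{review}

\subsection{Initial Sequence Estimators}

Let $X_1,X_2,\dots$ be a stationary Markov chain on a standard Borel space. Its kernel $Q$ is reversible with respect to $\pi$. Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\pi)$. The estimators do not change when a constant is added to $f$, so we take $\pi f=0$ except when displaying confidence intervals.

Let $\rho_f$ be the spectral measure of $f$ for $Q$. The autocovariances and their pair sums are
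$$\gamma_k=\int x^k\rho_f(dx),\qquad \Gamma_m=\gamma_{2m}+\gamma_{2m+1}=\int(1+x)x^{2m}\rho_f(dx).$$
The sequence $(\Gamma_m)$ is nonnegative, nonincreasing and convex. If $\rho_f$ has no atom at $\pm1$, then
$$\sigma^2=\int\frac{1+x}{1-x}\,\rho_f(dx)=-\gamma_0+2\sum_{m\ge0}\Gamma_m .$$
Put $\hat\gamma_k=n^{-1}\sum_{i=1}^{n-k}(Y_i-\bar Y_n)(Y_{i+k}-\bar Y_n)$, with an empty sum equal to zero. Put $\hat\Gamma_m=\hat\gamma_{2m}+\hat\gamma_{2m+1}$ and $T_n=\min\{m\ge0:\hat\Gamma_m\le0\}$.

\begin{definition}[Initial Sequence Estimators]
The positive sequence equals $\hat\Gamma_m$ for $m<T_n$ and zero afterwards. The monotone sequence is its running minimum. The convex sequence is the greatest convex minorant of the monotone sequence. The estimators $\spos$, $\smon$ and $\scon$ equal $-\hat\gamma_0$ plus twice the sum of the respective sequence.
\end{definition}

Clearly $\scon\le\smon\le\spos$. We will study the truncated sums and their averages,
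$$\hat V_m=-\hat\gamma_0+2\sum_{i\le m}\hat\Gamma_i,\qquad
\bar V_r=\frac1r\sum_{m<r}\hat V_m=-\hat\gamma_0+2\sum_{m<r}\Big(1-\frac mr\Big)\hat\Gamma_m .$$
Note that $\spos=\hat V_{T_n-1}$ when $T_n\ge1$.

\subsection{Almost Sure Expansions with a Nuisance Function}

The scheme of Dalal et al.\ (2024) has three steps. The nuisance is confined to deterministic sets that vary with $n$. The cross terms involving it have conditional mean zero, which makes them almost surely small. Finally, a Gaussian mixture of exponential martingales and Ville's inequality give a uniform bound. Since everything holds on a single event, the bound can be evaluated at an index chosen from the data.

Here the analogue of the index is $T_n$, and that of the nuisance is a solution $h$ of the Poisson equation $Ah=f$, where $A=I-Q$. It enters only the analysis. A square-integrable solution need not exist, so we solve the equation approximately over balls of the supremum norm. Define
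$$\|g\|_{-1}^2=\sup_{h\in L^2(\pi)}\{2\langle g,h\rangle-\langle h,Ah\rangle\}=\int\frac{\rho_g(dx)}{1-x},\qquad
\eps(t)=\inf_{|h|\le t}\|f-Ah\|_{-1}^2 .$$
The variance $\sigma^2$ is finite exactly when $\|f\|_{-1}$ is. In that case
$$\|f-Ah\|_{-1}^2=\|f\|_{-1}^2-2\langle f,h\rangle+\langle h,Ah\rangle .$$
Since bounded functions are dense in $L^2(\pi)$, finiteness of $\sigma^2$ is equivalent to $\eps(t)\downarrow0$ as $t\to\infty$.

\section{Strong Consistency of the Initial Sequence Estimators}\label{results}

Throughout, $N$ is the power of two with $N/2<n\le N$. We say that $n$ and $N$ lie in \emph{epoch} $j$ if $2^j\le\log_2N<2^{j+1}$. For $j\ge1$ set
$$t_j=2^{2^{j-7}},\qquad \eps_j=\eps(t_j),\qquad \mu_j=\eps_j-\eps_{j+8}.$$
In epoch $j$ we have $t_j\le N^{1/128}$ and $t_{j+8}\ge N$. Proofs for this section are in Appendix~\ref{proofs}.

\begin{assumption}[Reversible Chain with Finite Variance]\label{basic}
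\leavevmode
\begin{itemize}
\item[(a)] The chain is stationary and reversible.
\item[(b)] It is ergodic and aperiodic, in the sense that $Q^2\varphi=\varphi$ in $L^2(\pi)$ only for constant $\varphi$.
\item[(c)] The function $f\in L^2(\pi)$ is not constant, and $\sigma^2<\infty$.
\end{itemize}
\end{assumption}

Condition (b) rules out atoms of $\rho_f$ at $\pm1$, and with (c) it gives $\sigma^2>0$. Assumption~\ref{basic} implies $\eps_j\to0$. Our second assumption asks for a rate.

\begin{assumption}[Approximation of the Nuisance]\label{rate}
We use one of the conditions
$$\text{(a)}\quad\sum_j\eps_j<\infty,\qquad\qquad\text{(b)}\quad\sum_j j\,4^j\eps_j<\infty .$$
\end{assumption}

Condition (a) holds if $\eps(t)=O((\log\log t)^{-1-\delta})$ for some $\delta>0$. The stronger condition (b) holds if $\eps(t)=O((\log t)^{-2-\delta})$. Neither requires irreducibility or a mixing rate for the chain as a whole.

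For sequences $y,z$ indexed by $1,\dots,n$ and extended by zero, write
$$c_k(y,z)=\frac1n\sum_iy_iz_{i+k},\qquad V_m(y,z)=\sum_{|k|\le2m+1}c_k(y,z),\qquad V_m(y)=V_m(y,y).$$

\begin{theorem}[Almost Sure Expansion]\label{expansion}
Suppose Assumption~\ref{basic} holds. For each $N$, let $h=h^{(N)}$ be a deterministic function with $|h|\le N^{1/128}$. Put $y_i=Ah(X_i)$, $d_{i+1}=h(X_{i+1})-Qh(X_i)$ and $\varphi_m=Q^{m+1}h$. Then, uniformly over $0\le m\le N^{0.92}$,
$$V_m(y)=\frac1n\sum_{i=1}^nd_{i+1}^2-\frac1n\sum_{i=m+2}^{n-m-1}\big(\varphi_m(X_{i+1})-\varphi_m(X_i)\big)^2+O(n^{-0.02}).$$
\end{theorem}

The first term does not depend on the lag, and the second is never positive. Hence no choice of $m$ in this range can inflate the sum. It remains to pass from $Ah$ to $f$. Call a set $\J$ of epochs \emph{admissible} if $\sum_{j\in\J}(\eps_j+j\mu_j)<\infty$.

\begin{theorem}[Lag-Uniform Upper Bounds]\label{uniform}
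Suppose Assumption~\ref{basic} holds, and let $r$ range over powers of two.
\begin{itemize}
\item[(a)] We have $\max_{r\le n^{0.91}}\bar V_r=O(\log\log n)$.
\item[(b)] If $\J$ is admissible, then $\max_{r\le n^{0.91}}\bar V_r\le\sigma^2+o(1)$ as $n\to\infty$ through the epochs in $\J$. An infinite admissible set always exists. Under Assumption~\ref{rate}(a), the set of all epochs is admissible.
\item[(c)] Under Assumption~\ref{rate}(b), $\max_{m\le n^{0.91}}\hat V_m\le\sigma^2+o(1)$.
\end{itemize}
\end{theorem}

To use these bounds, we must know that the truncation falls in the range that they cover.

\begin{theorem}[Early Truncation]\label{early}
Under Assumption~\ref{basic}, almost surely for all large $n$,
\begin{equation}\label{l1}
\sum_{m<n^{0.905}}|\hat\Gamma_m|\ge n^{0.03}.
\end{equation}
Consequently $T_n\le n^{0.91}$ for all large $n$.
\end{theorem}

Thus the sample pair sums are large in absolute value, while their weighted sums are small. Some of them must then be negative. We can now state the main result.

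\begin{theorem}[Strong Consistency]\label{main}
Suppose Assumption~\ref{basic} holds.
\begin{itemize}
\item[(a)] With no further condition, $\liminf_n\smon=\liminf_n\scon=\sigma^2$.
\item[(b)] Under Assumption~\ref{rate}(a), $\smon\to\sigma^2$ and $\scon\to\sigma^2$.
\item[(c)] Under Assumption~\ref{rate}(b), also $\spos\to\sigma^2$.
\end{itemize}
\end{theorem}

Samplers are rarely started in equilibrium. Call $Q$ \emph{Harris ergodic} if $\nu Q^n\to\pi$ in total variation for every initial law $\nu$.

\begin{corollary}\label{start}
If $Q$ is Harris ergodic, Theorem~\ref{main} holds for the chain started from any initial law.
\end{corollary}

Almost sure convergence allows the estimate to be recomputed at every step of a monitored run. We use the boundary of Robbins and Siegmund (1970). Let $\Phi$ and $\phi$ be the standard normal distribution function and density. For $\alpha\in(0,1)$, let $a>0$ solve $2\{1-\Phi(a)+a\phi(a)\}=\alpha$.

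\begin{theorem}[Confidence Sequence]\label{cs}
Suppose Assumptions~\ref{basic} and~\ref{rate}(a) hold, and let $\hat\sigma_n^2$ be the positive part of $\smon$ or $\scon$. Then
$$\lim_{n_0\to\infty}\P\left(\forall n\ge n_0:\ |\bar Y_n-\pi f|<\hat\sigma_n\sqrt{\frac{a^2+\log(n/n_0)}{n}}\right)=1-\alpha .$$
The same holds for $\spos$ under Assumption~\ref{rate}(b). If $Q$ is Harris ergodic, the initial law may be arbitrary.
\end{theorem}

\textbf{Remark}: The iterated logarithm in Assumption~\ref{rate}(a) pays for uniformity over the dyadic lags and sample sizes in an epoch. The positive estimator costs more because it cuts the sum sharply, and a sharp cutoff is a combination of about $\log n$ smooth ones.

\section{Inference for Geometrically Ergodic Samplers}\label{geo}

We first treat the setting in which Examples~\ref{ess} and~\ref{stop} are usually studied.

\begin{assumption}[Spectral Gap]\label{gap}
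Assumption~\ref{basic}(a) and (b) hold, $f\in L^2(\pi)$ is not constant, and there is $c>0$ such that $\langle g,Ag\rangle\ge c\|g\|^2$ whenever $\pi g=0$.
\end{assumption}

Every reversible geometrically ergodic chain has such a gap (Roberts and Rosenthal, 1997). The variance is then finite for every $f\in L^2(\pi)$, and only the tails of $f$ matter.

\begin{theorem}\label{geothm}
Suppose Assumption~\ref{gap} holds. If $\E[Y_1^2\log\log(3+|Y_1|)]<\infty$, then $\smon$ and $\scon$ are strongly consistent. If $\E[Y_1^2\log^3(2+|Y_1|)]<\infty$, then so is $\spos$.
\end{theorem}

The user does not need to know $c$. The proof, in Appendix~\ref{verify}, checks Assumption~\ref{rate}.

\section{Inference for Samplers without a Spectral Gap}\label{poly}

In Example~\ref{slow} the autocovariances decay slowly. We then ask for slightly more integrability and no gap.

\begin{assumption}[Moment Condition]\label{mom}
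Assumption~\ref{basic} holds, and $\E|Y_1|^{2+\delta}<\infty$ for some $\delta>0$.
\end{assumption}

\begin{theorem}\label{polythm}
Suppose Assumption~\ref{mom} holds. If $\sum_{m\ge3}\Gamma_m\log\log m<\infty$, then $\smon$ and $\scon$ are strongly consistent. If $\sum_{m\ge3}\Gamma_m(\log m)^2\log\log m<\infty$, then so is $\spos$.
\end{theorem}

Both conditions hold when $\Gamma_m=O(m^{-1-\eta})$ for some $\eta>0$. The first even allows $\Gamma_m$ of order $1/(m\log^{1+\eta}m)$, whereas the order $1/(m\log m)$ already makes $\sigma^2$ infinite. The proof is also in Appendix~\ref{verify}.

\section{Discussion}\label{discuss}

We have shown that Geyer's estimators, exactly as defined in 1992, converge almost surely to the asymptotic variance. The conditions are close to those under which that variance exists. The estimators can therefore be used for comparing samplers and for deciding when to stop them.

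Three questions remain. First, under Assumption~\ref{basic} alone we obtain convergence of $\smon$ and $\scon$ only along infinitely many epochs, and we do not know whether Assumption~\ref{rate} can be removed. Second, we have not optimized the exponent $0.91$, and we give no rate of convergence for the estimators. Third, the multivariate and multi-chain variants use different stopping rules, which we have not analyzed.

\appendix
\section{Preliminary Lemmas}

\textit{Notation}: Let $\F_i=\sigma(X_l:l\le i)$ and $\G_i=\sigma(X_l:l\ge i)$. We call martingales for $(\F_i)$ \emph{forward}, and those for $(\G_i)$ with $i$ decreasing \emph{backward}. By reversibility, $\E[g(X_i)\mid\G_{i+s}]=Q^sg(X_{i+s})$. Constants $C$ may change from line to line. We identify a function $g$ with the sequence $(g(X_i))_{i\le n}$ and write $S_n(g)$ for its sum. For $r\ge1$ define
$$F_r(y)=\frac1{nr}\sum_I\Big(\sum_{i\in I}y_i\Big)^2=\sum_k\Lambda_r(k)\,c_k(y,y),\qquad \Lambda_r(k)=\Big(1-\frac{|k|}r\Big)_+,$$
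where $I$ runs over all intervals of $r$ consecutive integers. Then $F_r^{1/2}$ is a seminorm and $F_1(y)=c_0(y,y)$. Let $\bar V_r(y,z)=r^{-1}\sum_{m<r}V_m(y,z)$ and $\bar V_r(y)=\bar V_r(y,y)$.

We use the maximal ergodic inequality: if $Z_i\ge0$ is stationary, then $\P(\sup_NN^{-1}\sum_{i\le N}Z_i>b)\le\E Z_1/b$.

\begin{lemma}[Martingale Inequalities]\label{mart}
Let $B,x>0$ be constants.
\begin{itemize}
\item[(a)] If $\zeta_i$ are martingale differences with $|\zeta_i|\le1$, and $H_i$ are predictable, then
$$\P\Big(\exists k:\ \sum_{i\le k}H_i^2\le B,\ \Big|\sum_{i\le k}H_i\zeta_i\Big|\ge\sqrt{2xB}\Big)\le2e^{-x}.$$
\item[(b)] Let $D_1,\dots,D_N$ be square-integrable martingale differences with conditional variances $v_i$. Let $\Omega_B=\{\sum_i(D_i^2+v_i)\le B\}$, and fix $q\ge1$. Each of the quantities
$$\max_{k\le N}\Big(\sum_{i\le k}D_i\Big)^2\qquad\text{and}\qquad\frac1q\sum_{I\subset[1,N],\,|I|=q}\Big(\sum_{i\in I}D_i\Big)^2,$$
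where $I$ is an interval, exceeds $(4x+2)B$ on a subset of $\Omega_B$ of probability at most $e^{-x}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), apply Ville's inequality to the supermartingale $\exp(\lambda\sum H_i\zeta_i-\lambda^2\sum H_i^2/2)$ with $\lambda=\pm\sqrt{2x/B}$.

For (b), the inequality $e^{u-u^2/2}\le1+u+u^2/2$ shows that $\exp\{\lambda D_i-\lambda^2(D_i^2+v_i)/2\}$ has conditional mean at most one. Take disjoint intervals $I_l$, and put $M_l=\sum_{I_l}D_i$ and $R_l=\sum_{I_l}(D_i^2+v_i)$. Use a separate $\lambda_l$ on each interval, and integrate the $\lambda_l$ against independent $\mathcal N(0,1/B)$ laws. This gives $\E L\le1$ for
$$L=\prod_l(1+R_l/B)^{-1/2}\exp\Big(\frac{M_l^2}{2(B+R_l)}\Big).$$
On $\Omega_B$ we have $L\ge\exp\{\sum_lM_l^2/(4B)-1/2\}$.

With the single interval $[1,k]$, $L$ is a supermartingale in $k$, so Ville's inequality gives the first claim. For the second, sort the intervals of length $q$ into $q$ disjoint families by their left endpoint modulo $q$. Average over the families using convexity of the exponential, and apply Markov's inequality.
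\end{proof}

Suppose $g\in L^2(\pi)$ has $\|g\|_{-1}<\infty$, and put $u_\lambda=(\lambda+A)^{-1}g$. By the spectral theorem, $u_\lambda(X_2)-u_\lambda(X_1)$ converges in $L^2$ as $\lambda\downarrow0$. The limit $\theta_g(X_1,X_2)$ is antisymmetric and linear in $g$. Its second moment is $2\|g\|_{-1}^2$, and its conditional mean given $X_1$ is $-g(X_1)$. Hence
$$D^g_{i+1}=\theta_g(X_i,X_{i+1})+g(X_i),\qquad \tilde D^g_i=\theta_g(X_{i+1},X_i)+g(X_{i+1})$$
are forward and backward martingale differences, each with variance $2\|g\|_{-1}^2-\|g\|^2$. For $g=f$ this variance is $\sigma^2$. For $g=Ah$ we have $D^g_{i+1}=h(X_{i+1})-Qh(X_i)$. By antisymmetry, for $p\le p'$,
\begin{equation}\label{fb}
2\sum_{i=p}^{p'}g(X_i)=\sum_{i=p}^{p'-1}D^g_{i+1}+\sum_{i=p}^{p'-1}\tilde D^g_i+g(X_p)+g(X_{p'}).
\end{equation}
Define the stationary sequence
$$Z^g_i=(D^g_{i+1})^2+\E[(D^g_{i+1})^2\mid X_i]+(\tilde D^g_i)^2+\E[(\tilde D^g_i)^2\mid X_{i+1}]+g(X_i)^2 .$$
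Its mean is at most $8\|g\|_{-1}^2$.

\begin{lemma}[Window Sums]\label{window}
There is a universal $C$ such that, for $x\ge1$, $B>0$ and any positive integers $N$ and $r$,
\begin{align*}
\P\Big(\sum_{i\le N}Z_i^g\le B,\ \max_{n\le N}S_n(g)^2>CxB\Big)&\le2e^{-x},\\
\P\Big(\sum_{i\le N}Z_i^g\le B,\ \max_{n\le N}nF_r(g)>CxB\Big)&\le4e^{-x}.
\end{align*}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{fb} and Lemma~\ref{mart}(b). Here we write a sum of the $\tilde D_i^g$ as a difference of two backward partial sums started at $N-1$.

For the second, at most $2r$ intervals of length $r$ meet $[1,n]$ without lying inside it. They contribute at most $8\max_{k\le N}S_k(g)^2$ to $nF_r(g)$. For an interval inside $[1,n]$, the squared sum is at most the sum of the squares of the four terms on the right of \eqref{fb}. The endpoint terms contribute at most $2B$. If $r\ge2$, bound the martingale terms by Lemma~\ref{mart}(b) with $q=r-1$, after enlarging $[1,n]$ to $[1,N]$. If $r=1$ they vanish.
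\end{proof}

\begin{lemma}[Best Bounded Nuisance]\label{obstacle}
The infimum defining $\eps(t)$ is attained at some $h_t$. For $s\le t$,
$$\pi|f-Ah_t|\le\frac{\|f\|_{-1}^2}{4t},\qquad \|A(h_t-h_s)\|_{-1}^2\le\eps(s)-\eps(t).$$
\end{lemma}

\begin{proof}
This is an obstacle problem. The objective is convex and continuous on $L^2(\pi)$, and $\{|h|\le t\}$ is weakly compact, so a minimizer exists. Put $g=f-Ah_t$. The first-order condition is $\langle g,\psi-h_t\rangle\le0$ for all $|\psi|\le t$. Taking $\psi=t\,\mathrm{sign}(g)$ gives
$$t\,\pi|g|\le\langle f,h_t\rangle-\langle h_t,Ah_t\rangle\le\|f\|_{-1}^2/4 .$$
Taking $\psi=h_s$ gives
$$\eps(s)=\eps(t)-2\langle g,h_s-h_t\rangle+\|A(h_s-h_t)\|_{-1}^2\ge\eps(t)+\|A(h_s-h_t)\|_{-1}^2 .\qedhere$$
\end{proof}

\begin{lemma}[Deterministic Comparisons]\label{det}
For all sequences $y,z$,
\begin{align}
\bar V_r(y,z)&=\sum_k\Lambda_{2r}(k)c_k(y,z)+E_r(y,z),\qquad |E_r(y,z)|\le\sqrt{F_1(y)F_1(z)},\label{det1}\\
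|\bar V_r(y,z)|&\le\sqrt{F_{2r}(y)F_{2r}(z)}+\sqrt{F_1(y)F_1(z)},\label{det2}\\
|V_m(y,z)|&\le C\log(m+2)\max_r\sqrt{F_r(y)F_r(z)},\label{det3}
\end{align}
where the maximum is over powers of two $r\le4m+2$.
\end{lemma}

\begin{proof}
Comparing weights gives \eqref{det1}, with $E_r$ the average of $c_k(y,z)$ over odd $|k|<2r$. For every integer $p$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{shift}
\Big|\sum_k\Lambda_r(k-p)c_k(y,z)\Big|=\frac1{nr}\Big|\sum_I\Big(\sum_Iy_i\Big)\Big(\sum_{I+p}z_i\Big)\Big|\le\sqrt{F_r(y)F_r(z)} .
\end{equation}
This proves \eqref{det2}.

For \eqref{det3}, let $\chi_r$ be the linear interpolation of $\mathbf 1\{|k|\le2m+1\}$ on the grid $r\mathbb Z$. Then $\chi_1$ is the indicator itself. If $R$ is the least power of two above $2m+1$, then $\chi_R=\Lambda_R$. The difference $\chi_r-\chi_{2r}$ is a combination of the functions $\Lambda_r(\cdot-p)$, with $p$ an odd multiple of $r$. The coefficients are at most one in absolute value, and they vanish unless $[p-r,p+r]$ contains one of the two jumps of the indicator. Sum \eqref{shift} over these at most $1+2\log_2R$ terms.
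\end{proof}

\section{Proof of Results in Section~\ref{results}}\label{proofs}

We first dispose of the centering. By the ergodic theorem, $\sum_{i\le N}Z_i^f\le9N\|f\|_{-1}^2$ eventually. Apply Lemma~\ref{window} with $x=4\log\log_2N$, take a union bound over $r$, and use Borel--Cantelli along the powers of two. This gives
\begin{equation}\label{crude}
\max_{k\le n}S_k(f)^2=O(n\log\log n),\qquad \max_{r\le N}F_r(f)=O(\log\log n),
\end{equation}
where $r$ is a power of two. Expanding the product in $\hat\gamma_k$ shows that $|\hat\gamma_k-c_k(f,f)|\le4n^{-2}\max_{l\le n}S_l(f)^2$. Therefore
\begin{equation}\label{center}
\sum_{0\le k\le n^{0.95}}|\hat\gamma_k-c_k(f,f)|\to0 .
\end{equation}

\subsection{Proof of Theorem~\ref{expansion}}

Write $t=N^{1/128}$, $h_i=h(X_i)$, $M=2m+1$ and $s=m+1$. Then $y_i=d_{i+1}+h_i-h_{i+1}$, and $|y_i|,|d_i|\le2t$. We apply Lemma~\ref{mart}(a) with $x=10\log N$ to $O(N^3)$ martingales. By Borel--Cantelli, all the resulting bounds hold together for large $N$.

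Let $U_l=\sum_{i=\max(l-M,1)}^{l-1}y_i$, so that
$$nV_m(y)=\sum_{i\le n}y_i^2+2\sum_{l\le n}y_lU_l .$$
Each $U_l$ is a sum of at most $M$ of the $d_i$, plus a term of size at most $2t$. Hence $|U_l|\le Ct\sqrt{M\log N}$. Since $U_l$ is $\F_l$-measurable, a second use of the lemma gives
$$\Big|\sum_{l\le n}d_{l+1}U_l\Big|\le Ct^2\sqrt{NM}\log N=O(N^{0.98}).$$
Summation by parts yields
$$\sum_{l\le n}(h_l-h_{l+1})U_l=\sum_{i=1}^{n-1}y_ih_{i+1}-P-h_{n+1}U_n,\qquad P=\sum_{i=1}^{n-2s}y_ih_{i+2s},$$
and $|h_{n+1}U_n|\le2t^2M$. Squaring $y_i+h_{i+1}=d_{i+1}+h_i$ gives
$$y_i^2+2y_ih_{i+1}=d_{i+1}^2+2h_id_{i+1}+h_i^2-h_{i+1}^2 .$$
The terms $h_id_{i+1}$ are forward martingale differences bounded by $2t^2$, and the last two terms telescope. Altogether,
\begin{equation}\label{step}
nV_m(y)=\sum_{i\le n}d_{i+1}^2-2P+O(N^{0.98}).
\end{equation}

Put $\varphi=Q^sh$, so that $Q^sAh=A\varphi$. Split each term of $P$ at the midpoint $i+s$:
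$$y_ih_{i+2s}=y_i\{h_{i+2s}-\varphi(X_{i+s})\}+\{y_i-A\varphi(X_{i+s})\}\varphi(X_{i+s})+(\varphi A\varphi)(X_{i+s}).$$
The first term is $\F_{i+2s}$-measurable and has mean zero given $\F_{i+s}$. The second is $\G_i$-measurable and has mean zero given $\G_{i+s}$. Both are bounded by $4t^2$. Within a residue class of $i$ modulo $s$, they form a forward and a backward martingale difference sequence, of length at most $2N/s$. So their sums over any interval of indices in $[1,N]$ are at most
$$Cs\,t^2\sqrt{(N/s)\log N}=O(N^{0.98}).$$
For the third term, write $\varphi_{(l)}=\varphi(X_l)$ and note that
$$(\varphi A\varphi)(X_l)=\tfrac12(\varphi_{(l+1)}-\varphi_{(l)})^2+\tfrac12(\varphi_{(l)}^2-\varphi_{(l+1)}^2)+\varphi_{(l)}\{\varphi_{(l+1)}-Q\varphi(X_l)\}.$$
The middle term telescopes, and the last is a forward martingale difference bounded by $2t^2$. Thus
$$2P=\sum_{l=s+1}^{n-s}(\varphi_{(l+1)}-\varphi_{(l)})^2+O(N^{0.98}).$$
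Substitute this in \eqref{step} and divide by $n$. \qed

\subsection{Proof of Theorem~\ref{uniform}}

By \eqref{center}, we may replace $\hat V_m$ and $\bar V_r$ by $V_m(f)$ and $\bar V_r(f)$. Part (a) then follows from \eqref{det2} and \eqref{crude}.

\textit{Admissible sets.} Telescoping gives $\sum_j\mu_j<\infty$, so $\liminf_j j\mu_j=0$. As $\eps_j\to0$, a sufficiently sparse infinite set is admissible. Summation by parts gives $\sum_jj\mu_j\le8\sum_j\eps_j$. So the set of all epochs is admissible under Assumption~\ref{rate}(a).

For (b), put $a_j=j$. For (c), put $a_j=j4^j$ and let $\J$ contain all epochs. In both cases $\sum_{j\in\J}(\eps_j+a_j\mu_j)<\infty$. All limits below are taken through the epochs in $\J$. In epoch $j$, use Lemma~\ref{obstacle} to write
$$f=y+z,\qquad y=Ah_{t_j},\qquad z=g_j+e_j,\qquad g_j=A(h_{t_{j+8}}-h_{t_j}),\qquad e_j=f-Ah_{t_{j+8}} .$$

\textit{The remainder $z$.} Since $t_{j+8}\ge N$, the sum $\sum_{i\le N}|e_j(X_i)|$ has mean at most $\|f\|_{-1}^2/4$. By Borel--Cantelli it is eventually below $N^{1/4}$. Hence $F_r(e_j)\le N^{1/2}/n$ for every $r$.

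Next, $\|g_j\|_{-1}^2\le\mu_j$. Choose $\eta_j\to0$ with $\sum_{j\in\J}a_j\mu_j/\eta_j<\infty$. By the maximal ergodic inequality and Borel--Cantelli, for all large $j\in\J$,
$$\sum_{i\le N}Z_i^{g_j}\le N\eta_j/a_j\quad\text{for every }N.$$
Apply Lemma~\ref{window} with $x=3j$. Epoch $j$ contains at most $2^{2j+1}$ pairs of powers of two $r\le N$, and $\sum_j4^je^{-3j}<\infty$. It follows that
\begin{equation}\label{rem}
\max_{r\le N}F_r(z)=O(j\eta_j/a_j+n^{-1/2})=
\begin{cases}o(1)&\text{in case (b)},\\ o((\log n)^{-2})&\text{in case (c)}.\end{cases}
\end{equation}

\textit{The main part $y$.} The difference $D^f_{i+1}-D^y_{i+1}$ has second moment at most $2\eps_j$. Since $\sum_{j\in\J}\eps_j<\infty$, the maximal ergodic inequality and Borel--Cantelli give $n^{-1}\sum_{i\le n}(D^f_{i+1}-D^y_{i+1})^2\to0$. By the ergodic theorem for $D^f$, we get $n^{-1}\sum_{i\le n}(D^y_{i+1})^2\to\sigma^2$. Theorem~\ref{expansion} with $h=h_{t_j}$ now yields
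\begin{equation}\label{nice}
\max_{m\le N^{0.92}}V_m(y)\le\sigma^2+o(1).
\end{equation}
The same bound holds for $\bar V_r(y)$ with $r\le N^{0.92}$. Also $F_1(y)\le2F_1(f)+2F_1(z)=O(1)$, and \eqref{det1} gives $F_{2r}(y)\le\bar V_r(y)+F_1(y)$. So $F_r(y)=O(1)$ uniformly over powers of two $r\le N^{0.92}$.

\textit{Conclusion.} Expand $\bar V_r(f)=\bar V_r(y)+2\bar V_r(y,z)+\bar V_r(z)$. By \eqref{det2} and \eqref{rem}, the last two terms are $o(1)$, uniformly over powers of two $r\le n^{0.91}$. With \eqref{nice}, this proves (b). For (c), expand $V_m(f)$ in the same way and use \eqref{det3}. Its logarithmic factor is absorbed by the second line of \eqref{rem}. \qed

\subsection{Proof of Theorem~\ref{early}}

Put $b=\lceil N^{0.9}\rceil$ and $w=\lceil N^{0.3}\rceil$. In this proof, sums over $m$ run over $b\le m<2b$. Define
$$v_m=n\{c_{2m}(f,f)+c_{2m+1}(f,f)\},\qquad L=\frac1b\sum_m|v_m| .$$
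We show that $L>N^{0.14}$ for all large $n$. Then $n^{-1}\sum_m|v_m|\ge N^{0.04}$, and \eqref{l1} follows from \eqref{center}.

\textit{Step 1: forward and backward innovations.} We have $\|f\|^2-\|Qf\|^2=\int(1-x^2)\rho_f(dx)>0$. By truncating and rescaling $f$, we find $\psi$ with $|\psi|\le1/2$ and
$$\kappa:=\langle f,\psi\rangle-\langle Qf,Q\psi\rangle>0 .$$
Put $\zeta_i=\psi(X_i)-Q\psi(X_{i-1})$ and $\xi_i=\psi(X_i)-Q\psi(X_{i+1})$. These are forward and backward martingale differences bounded by one, and $\E[\zeta_iY_i]=\E[\xi_iY_i]=\kappa$. For $1\le i\le w$ define
$$p_i=\frac1b\sum_m\zeta_{i+2m+1}v_m,\qquad\text{so that }|p_i|\le L .$$
We evaluate $\sum_{i\le w}\xi_ip_i$ in two ways. Lemma~\ref{mart}(a) is applied with $x=10\log N$ to $O(N)$ martingales, so all its conclusions hold together for large $N$.

\textit{Step 2: an upper bound.} The variables $\xi_1,\dots,\xi_w$ are $\F_{w+1}$-measurable, and $2b>w$. Hence, for each $m$, the sum $\sum_{i\le w}\xi_i\zeta_{i+2m+1}$ is a forward martingale transform, of size at most $C\sqrt{w\log N}$. Exchanging the order of summation gives
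\begin{equation}\label{upper}
\Big|\sum_{i\le w}\xi_ip_i\Big|\le CL\sqrt{w\log N}.
\end{equation}

\textit{Step 3: separating the first $w$ observations.} Let $W_l=Y_l+Y_{l+1}$. For large $N$,
$$v_m=\sum_{l\le w}Y_lW_{l+2m}+v_m',$$
where $v_m'$ is $\G_{w+1}$-measurable. Put $\kappa_{il}=b^{-1}\sum_m\zeta_{i+2m+1}W_{l+2m}$, which is also $\G_{w+1}$-measurable. Then
$$p_i=\sum_{l<i}\kappa_{il}Y_l+\kappa_{ii}Y_i+q_i,\qquad
q_i=\sum_{i<l\le w}\kappa_{il}Y_l+\frac1b\sum_m\zeta_{i+2m+1}v_m' .$$
Observe that $q_i$ is $\G_{i+1}$-measurable.

If $l<i$, then $W_{l+2m}$ is $\F_{i+2m}$-measurable. So $b\kappa_{il}$ is a forward martingale transform. By the ergodic theorem, $\sum_mW_{l+2m}^2\le2\sum_{l'\le5b}Y_{l'}^2\le12\gamma_0b$ eventually. Thus $|\kappa_{il}|\le C\sqrt{(\log N)/b}$, and uniformly in $i$,
$$\Big|\sum_{l<i}\kappa_{il}Y_l\Big|=O\big(w\sqrt{(\log N)/b}\big)=o(1).$$

The coefficient $\kappa_{ii}$ is the average of $\zeta_l(Y_{l-1}+Y_l)$ over every second index $l$ between $i+2b$ and $i+4b$. This variable has mean $\kappa$. By Assumption~\ref{basic}(b), the shift by two steps is ergodic. Writing the sum as a difference of two ergodic sums, we get $\max_{i\le w}|\kappa_{ii}-\kappa|\to0$. Therefore, uniformly in $i\le w$,
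\begin{equation}\label{decode}
p_i=\kappa Y_i+q_i+o(1)(1+|Y_i|).
\end{equation}

\textit{Step 4: a contradiction.} Suppose $L\le N^{0.14}$ for some large $n$. By \eqref{decode},
$$\sum_{i\le w}q_i^2\le3wL^2+O(w)\le4wN^{0.28}.$$
For each fixed $n$, the sum $\sum_{i\le w}\xi_iq_i$ is a backward martingale transform. Lemma~\ref{mart}(a) with $B=4wN^{0.28}$ bounds it by $CN^{0.14}\sqrt{w\log N}=o(w)$. By \eqref{decode} and the ergodic theorem,
$$\sum_{i\le w}\xi_ip_i=\kappa\sum_{i\le w}\xi_iY_i+o(w)=\kappa^2w+o(w).$$
But \eqref{upper} makes the left side $o(w)$. So $L>N^{0.14}$ for all large $n$, and \eqref{l1} is proved.

Finally, suppose $T_n>n^{0.91}$, and let $r$ be the largest power of two not exceeding $n^{0.91}$. Then $\hat\Gamma_m>0$ for $m<r$, and $r\ge2n^{0.905}$ for large $n$. Theorem~\ref{uniform}(a) gives
$$\sum_{m<n^{0.905}}|\hat\Gamma_m|\le2\sum_{m<r}\Big(1-\frac mr\Big)\hat\Gamma_m=\bar V_r+\hat\gamma_0=O(\log\log n).$$
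By \eqref{l1}, this can happen only finitely often. \qed

\subsection{Proof of Theorem~\ref{main}}

By the ergodic theorem, $\hat\gamma_k\to\gamma_k$ for each fixed $k$. In particular $T_n\ge1$ eventually, since $\Gamma_0>0$.

\textit{Lower bound.} We recall the argument for \eqref{onesided}. For $\eta>0$, the sequence $(\Gamma_m-\eta)_+$ is convex and has finitely many nonzero terms. For large $n$ it lies below the monotone sequence, and hence below the convex one. Letting $\eta\downarrow0$ gives $\liminf_n\scon\ge\sigma^2$.

\textit{The positive estimator.} Theorems~\ref{uniform}(c) and~\ref{early} give $\spos=\hat V_{T_n-1}\le\sigma^2+o(1)$. This proves (c).

\textit{The monotone estimator.} Let $G_m$ be the monotone sequence and fix $K\ge1$. If $T_n\le4K$, then $\smon\le\max_{m<4K}\hat V_m\le\sigma^2+o(1)$.

Otherwise let $r$ be the largest power of two not exceeding $T_n$. Then $2K<r\le n^{0.91}$ eventually, by Theorem~\ref{early}. We have $G_m\le G_{\lfloor m/4\rfloor}$, and $G_m=0$ for $m\ge2r$. Hence
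$$\sum_{m\ge4K}G_m\le4\sum_{K\le m\le r/2}\hat\Gamma_m\le4(\bar V_r-\bar V_K).$$
For the last step, note that $\bar V_r-\bar V_K$ is a combination of the positive numbers $\hat\Gamma_m$, $m<r$. Its weights are nonnegative, and at least one for $K\le m\le r/2$. Thus
$$\smon\le\hat V_{4K-1}+8(\bar V_r-\bar V_K).$$
As $n\to\infty$, $\hat V_{4K-1}$ converges to a limit that is at most $\sigma^2$. Also $\bar V_K$ converges to a limit $\sigma_K^2\le\sigma^2$, and $\sigma_K^2\to\sigma^2$ as $K\to\infty$. Along an admissible set of epochs, Theorem~\ref{uniform}(b) gives
$$\limsup_n\smon\le\sigma^2+8(\sigma^2-\sigma_K^2).$$
Let $K\to\infty$. Both $\smon$ and $\scon$ then converge to $\sigma^2$ along every infinite admissible set. This proves (a) and (b). \qed

\subsection{Proof of Corollary~\ref{start}}

Convergence in total variation gives a coupling under which the chain agrees with a stationary copy after a finite random time (Thorisson, 2000, Chapter~6). So the two output sequences differ in finitely many terms.

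Such a change preserves the first bound in \eqref{crude}, and hence \eqref{center}. It alters $\sum_{0\le k\le n^{0.95}}|c_k|$, and any combination of these $c_k$ with bounded weights, by $O(n^{-1}\sum_{i\le2n^{0.95}}(1+|Y_i|))=o(1)$. Thus the limits of the $\hat\gamma_k$ and Theorem~\ref{uniform} remain valid, and so does \eqref{l1} up to an $o(1)$ term. The bound on $T_n$ and the proof of Theorem~\ref{main} use only these facts. \qed

\subsection{Proof of Theorem~\ref{cs}}

Write $S_n=S_n(f)$ and $R_n=S_n^2/(n\hat\sigma_n^2)-\log(n/n_0)$. Coverage fails exactly when $R_n\ge a^2$ for some $n\ge n_0$. By Theorem~\ref{main}, $\sup_{n\ge n_0}|\hat\sigma_n^2-\sigma^2|\to0$.

The theorem of Kipnis and Varadhan (1986) states that $S_{\lfloor n_0t\rfloor}/(\sigma\sqrt{n_0})$ converges weakly to a standard Brownian motion $\mathcal B_t$. Hence, for fixed $L$,
$$\max_{n_0\le n\le2^Ln_0}R_n\ \Rightarrow\ \sup_{1\le t\le2^L}\big(\mathcal B_t^2/t-\log t\big).$$
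For later times, apply Lemma~\ref{window} with $N=2^ln_0$, $B=bN$ and $x=2\log l$, for each $l>L$. With probability at least $1-8\|f\|_{-1}^2/b-2\sum_{l>L}l^{-2}$, we get
$$S_n^2\le Cbn\log l\qquad\text{whenever }2^{l-1}n_0<n\le2^ln_0\text{ and }l>L .$$
Choose $b$ large and then $L$ large. With probability as close to one as we wish, for large $n_0$, we then have $R_n<0\le R_{n_0}$ for all $n>2^Ln_0$. Therefore
$$\sup_{n\ge n_0}R_n\ \Rightarrow\ \sup_{t\ge1}\big(\mathcal B_t^2/t-\log t\big).$$
Robbins and Siegmund (1970) showed that the limit is at least $a^2$ with probability $2\{1-\Phi(a)+a\phi(a)\}$. This is continuous in $a$, which gives the claim. For another initial law, the coupling above changes $S_n$ by an almost surely bounded amount, and this affects neither step. \qed

\section{Proof of Theorems~\ref{geothm} and~\ref{polythm}}\label{verify}

By Theorem~\ref{main}, it suffices to check Assumption~\ref{rate}. For $s\ge1$ and $0<\lambda\le1$, put $f_s=f\mathbf 1\{|f|\le s\}$ and
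$$h=(\lambda+A)^{-1}f_s=\sum_{k\ge0}(1+\lambda)^{-k-1}Q^kf_s .$$
Then $|h|\le s/\lambda$, and $f-Ah=\lambda(\lambda+A)^{-1}f+A(\lambda+A)^{-1}(f-f_s)$. Hence
\begin{equation}\label{res}
\eps(s/\lambda)\le2\int\frac{\lambda^2\,\rho_f(dx)}{(1-x)(\lambda+1-x)^2}+2\int\frac{(1-x)\,\rho_{f-f_s}(dx)}{(\lambda+1-x)^2}.
\end{equation}
We also use that, for fixed $\beta>0$ and $u\ge3$,
\begin{equation}\label{count}
\sum_{j:\,t_j^\beta\le u}1\le C\log\log u,\qquad\sum_{j:\,t_j^\beta\le u}j4^j\le C(\log u)^2\log\log u .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{geothm}]
Take $\lambda=1/s$. Apart from an atom of $\rho_{f-f_s}$ at $1$, which does not contribute, both measures in \eqref{res} are carried by $\{1-x\ge c\}$. Thus
$$\eps(s^2)\le C\big(s^{-2}+\E[Y_1^2;\,|Y_1|>s]\big).$$
Take $s=t_j^{1/2}$ and sum over $j$ using \eqref{count}. The first moment condition gives Assumption~\ref{rate}(a), and the second gives Assumption~\ref{rate}(b).
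\end{proof}

\begin{proof}[Proof of Theorem~\ref{polythm}]
We may assume $\delta\le1$. Take $\lambda=s^{-\delta/2}$, so that $s/\lambda\le s^2$. The second integral in \eqref{res} is at most $\|f-f_s\|^2/(4\lambda)\le C\lambda$.

For the first integral, let $M=\lceil\lambda^{-1/2}\rceil$. The region $1-x>1/(4M)$ contributes at most $(4M\lambda)^2\|f\|_{-1}^2\le C\lambda$. On the remaining region $x^{2M}\ge1/2$, so it contributes at most
$$2\int\frac{x^{2M}}{1-x}\,\rho_f(dx)=2\sum_{m\ge M}\Gamma_m .$$
With $s=t_j^{1/2}$ we obtain
$$\eps_j\le C\Big(t_j^{-\delta/4}+\sum_{m\ge t_j^{\delta/8}}\Gamma_m\Big).$$
Sum over $j$ using \eqref{count}. The two conditions of the theorem give Assumptions~\ref{rate}(a) and~\ref{rate}(b), respectively.
\end{proof}

\end{document}
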